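\documentclass{llncs}
\usepackage{amsmath, amssymb, times}
\usepackage{geometry}

\newtheorem{prob}{Problem}
\newtheorem{fact}{Fact}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dP}{d_P}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\Ot}{\tilde O}

\title{Geodesic Centers of Polygons with Few Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A {\em geodesic center} of a polygon is a point whose largest shortest-path distance to the other points of the polygon is as small as possible. In a simple polygon with $n$ vertices, it can be found in linear time. In a polygon with holes, the known algorithms take polynomial time of high degree, and no subquadratic algorithm appears to be known even for one hole. We show that, for every fixed number of holes and every $\epsilon>0$, an exact geodesic center can be found in $O(n^{1+\epsilon})$ expected time. This is optimal up to the factor $n^\epsilon$, and requires no general position assumption. The algorithm treats the homotopy classes of paths as alternative routes, each with a convex travel time. Once the routes to the boundary points are prescribed, locating the center reduces to convex programs that can be solved in polylogarithmic time. We prove that an almost linear number of prescriptions suffices, and show how to list them.
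\end{abstract}

\section{Introduction}

The center problem asks for the location of a facility that minimizes the distance to the farthest customer. When travel is confined to a polygon and every point of the polygon is a customer, the solution is called a {\em geodesic center}. For a simple polygon with $n$ vertices, Pollack, Sharir and Rote~\cite{PSR} found it in $O(n\log n)$ time, and Ahn et al.~\cite{Ahn} later obtained $O(n)$. The problem and its relatives are surveyed in~\cite{Mitchell}.

Holes change the situation considerably. The distance is no longer convex, the center need not be unique, and the farthest customer may lie in the middle of an edge or in the interior of the polygon. The first algorithm, due to Bae, Korman and Okamoto~\cite{BKOc}, takes $O(n^{12+\epsilon})$ time, and Wang~\cite{Wang} improved this to $O(n^{11}\log n)$. It has remained open whether the near-linear bounds for simple polygons survive the presence of even one hole.\\

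We show that they survive any fixed number of holes. Our starting point is the way Cardinal, Collette, Hurtado, Langerman and Palop~\cite{walkways} locate a moving walkway. Their travel time is a minimum over a few routes, and each route has a length that is convex in the unknown location. By limiting the choice of route, they obtain a quasiconvex program whose constraints can be handled in large groups. To test a solution, they order the customers so that one route serves a prefix and another must serve the remaining suffix. In our problem, the routes are homotopy classes, and the order is the one along the boundary. The new difficulty is that the route changes at several places, all of which depend on the unknown center.\\

Routes are defined in section~\ref{sec:routes}. We show that those taken from one point change only $O(1)$ times along the boundary, and that these changes do not cross each other.

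Section~\ref{sec:tools} collects the query structures and optimization tools that we need.

In section~\ref{sec:balls}, we study balls in the unfolded polygon. We give a data structure for farthest points, and a test that rules out one of two conflicting ways of changing routes.

Section~\ref{sec:center} first solves the location problem for prescribed routes. It then uses the test to list $O(n^{1+\epsilon})$ prescriptions, one of which is right. This gives our main result, Theorem~\ref{main}: for a fixed number of holes, a geodesic center can be computed in $O(n^{1+\epsilon})$ expected time.

\paragraph{Related works.} The algorithms in~\cite{BKOc,Wang} rest on the decomposition of the polygon into regions whose points have equivalent shortest path maps. Wang~\cite{Wang26} recently returned to these decompositions and their application to the center. They can have quadratic size even without holes, and we do not construct them. For the $L_1$ metric, the bound given in~\cite{L1} is more than $n^4$ for any number of holes. If only the vertices are customers, the farthest-site Voronoi diagram of Bae and Chwa~\cite{BC} takes near-quadratic time to build.

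Several of our ingredients have appeared elsewhere. The view of the geodesic distance as a lower envelope of convex functions is central to the diameter algorithm in~\cite{BKOd}. We unfold the polygon as Hershberger and Snoeyink~\cite{HSn} do. Certifying coverage by the homology of a nerve is an idea from sensor networks~\cite{dSG}. Discarding one of two crossing candidates is the principle behind monotone matrix searching, used for simple polygons in~\cite{HSu}. Finally, implicit farthest-point diagrams are known for simple polygons~\cite{OA,BW}. We give our own version, based on Clarkson's sampling method~\cite{Clarkson}, because our polygon overlaps itself and may be degenerate.

\section{Routes in a polygon with holes}
\label{sec:routes}

Let $P$ be a polygon with $n$ vertices and $h\geq 1$ holes, that is, a closed connected region bounded by $h+1$ disjoint simple polygonal curves. We write $\dP(s,t)$ for the length of a shortest path from $s$ to $t$ in $P$, and let $\ecc(s)=\max_{t\in P}\dP(s,t)$.

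\begin{prob}
\label{center}
Given $P$, find the radius
\begin{equation*}
\rho=\min_{s\in P}\ \max_{t\in P}\ \dP(s,t)
\end{equation*}
and a point $s$ that attains it.
\end{prob}

Throughout, $h$ and $\epsilon$ are constants, and $\Ot(\cdot)$ hides powers of $\log n$. We use the real RAM model in which polynomial systems of constant size and degree are solved in constant time, as is usual for exact algorithms on this problem.

\subsection{Unfolding the polygon}

Triangulate $P$, take a spanning tree of the dual graph, and cut $P$ along the $h$ diagonals that the tree does not cross. The result is a disk $P_0$. Its boundary consists of $2h$ copies of the diagonals, called {\em doors}, and of the $n$ edges of $P$. The latter form at most $2h$ maximal chains, called {\em walls}. We orient all edges so that $P_0$ is on their left.

The universal cover of $P$ is tiled by the copies $\gamma P_0$, where $\gamma$ ranges over the deck transformations. The tiles are glued along doors in the pattern of a tree. Let $\Gamma$ be the set of those $\gamma$ for which $\gamma P_0$ is at most $h$ steps from $P_0$ in this tree. We call its $O(1)$ elements {\em routes}, and we let
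$$
Q=\bigcup_{\gamma\in\Gamma}\gamma P_0 .
$$
This is a triangulated disk with $O(n)$ vertices, all on its boundary. It differs from a simple polygon only in that it overlaps itself when drawn in the plane. We write $d$ for the shortest-path distance in $Q$, and $[p,q]$ for the geodesic from $p$ to $q$. A {\em ball} is a set $\{p\in Q: d(s,p)\leq y\}$ with $s\in Q$.

Convexity always refers to geodesics. Since $Q$ is a CAT(0) space~\cite{BH}, we have the following.

\begin{fact}
\label{convex}
Geodesics in $Q$ are unique, and $d(p,q)$ is a jointly convex function of $p$ and $q$. Balls and tiles are convex, and nonempty convex sets are contractible. In particular, a ball contains a chain of edges as soon as it contains its vertices.
\end{fact}

\begin{lemma}
\label{lift}
For $s,t\in P_0$, every shortest path from $s$ to $t$ in $P$ lifts to $[s,\gamma t]$ for some $\gamma\in\Gamma$. Hence $\dP(s,t)=\min_{\gamma\in\Gamma}d(s,\gamma t)$.
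\end{lemma}
\begin{proof}
The lift that starts at $s$ ends at some point $\gamma t$, and meets every door separating $P_0$ from $\gamma P_0$. A shortest path meets a diagonal in a connected set, so its lift meets at most one lift of that diagonal. Thus there are at most $h$ such doors, and $\gamma\in\Gamma$. The lift stays in $Q$, since otherwise it would leave and return through the same straight door. Conversely, every path in $Q$ projects to a path of the same length in $P$.
\qed\end{proof}

Two pairs of boundary points {\em alternate} if they interleave in the cyclic order. We use the same word for pairs of edge-disjoint boundary chains. Any two paths in a disk that join alternating pairs must meet. Also, if $[p,q]$ meets $[p',q']$, then exchanging their final parts gives
\begin{equation}
\label{swap}
d(p,q')+d(p',q)\leq d(p,q)+d(p',q').
\end{equation}

\begin{lemma}
\label{abab}
Let $W$ and $W'$ be alternating pairs of points of $\partial Q$, and let $s,s'\in Q$. There are $w\in W$ and $w'\in W'$ with
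$$
d(s,w')+d(s',w)\leq d(s,w)+d(s',w').
$$
Consequently, if some ball contains $W$ and no point of $W'$, then no ball contains $W'$ and no point of $W$.
\end{lemma}
\begin{proof}
The two geodesics from $s$ to $W$ form a path joining the points of $W$, and likewise for $s'$ and $W'$. These paths meet, so (\ref{swap}) applies. If $s$ and $s'$ were the centers of two balls as in the second statement, the left side would exceed the sum of the radii, and the right side would not.
\qed\end{proof}

\subsection{The routes taken from one point}

Let $J,J'$ be edge-disjoint subchains of walls, and let $\lambda,\mu,\lambda',\mu'$ be routes. We call $(J,\lambda,\mu)$ and $(J',\lambda',\mu')$ {\em noncrossing} if $\lambda=\mu$, or $\lambda'=\mu'$, or the chains $\lambda J,\mu J$ do not alternate with $\lambda'J',\mu'J'$ on $\partial Q$. We put $K=4h|\Gamma|$.

\begin{lemma}
\label{tree}
For every $s\in P_0$, one can assign a route $\gamma(v)$ to each vertex $v$ of $P_0$ so that $d(s,\gamma(v)v)=\dP(s,v)$ and the following hold.
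\begin{enumerate}
\item At most $K$ wall edges have endpoints with different routes.
\item Let $J,J'$ be edge-disjoint subchains of walls. Let $a,b$ be vertices of $J$ other than its last one, and let $a',b'$ be such vertices of $J'$. Then $(J,\gamma(a),\gamma(b))$ and $(J',\gamma(a'),\gamma(b'))$ are noncrossing.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a shortest path tree $T$ from $s$ to the vertices of $P$, whose edges are segments with no node in their interior. Two of its edges cannot cross, since this would give a shortest path that bends at a point other than a vertex. So $T$ is an embedded tree, and its lifts to the universal cover are pairwise disjoint. Let $\tilde T$ be the lift through $s$, and define $\gamma(v)$ by $\gamma(v)v\in\tilde T$. By Lemma~\ref{lift}, this is a route and has the required length. Below, we work in a disk made of sufficiently many tiles; enlarging $Q$ in this way does not affect the cyclic order of lifted walls.

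Suppose that four vertices along a wall have routes $\alpha,\beta,\alpha,\beta$ with $\alpha\neq\beta$. Then the disjoint trees $\alpha^{-1}\tilde T$ and $\beta^{-1}\tilde T$ join alternating pairs, which is impossible. The sequence of routes along a wall thus avoids this pattern, so it has fewer than $2|\Gamma|$ runs. This proves the first claim.

If the second claim fails, the points $\gamma(a)a,\gamma(b)b$ alternate with $\gamma(a')a',\gamma(b')b'$. Let $\sigma$ and $\sigma'$ be the paths of $T$ from $a$ to $b$ and from $a'$ to $b'$. Their lifts in $\tilde T$ join these two pairs, and the lift of $\sigma$ avoids all other lifts of $\sigma'$. Perturb $\sigma$ and $\sigma'$ slightly, keeping their endpoints, so that they run in the interior of $P$ and cross transversally. Their crossings are then exactly those of the two lifts, so their number is odd.

The part of $J$ between $a$ and $b$ and the part of $J'$ between $a'$ and $b'$ are disjoint in $\partial P$. We can therefore close $\sigma$ and $\sigma'$ by two disjoint arcs that run just outside $P$. This gives two closed curves in the plane with an odd number of crossings, a contradiction.
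\qed\end{proof}

\section{Query and optimization algorithms}
\label{sec:tools}

This section recalls known tools in the form in which we use them. Consider a procedure that reads precomputed data and has $O(1)$ real parameters. We call it {\em fast} if it takes $\Ot(1)$ steps, and every value that it tests or returns is a semialgebraic function of constant complexity of the parameters. A fast procedure can also be run just before or just after a given value of a parameter, since the resulting tests still have constant complexity.

\begin{theorem}[\cite{GHLST,GH}]
\label{gh}
A triangulated simple polygon with $n$ vertices can be preprocessed in $\Ot(n)$ time so that there are fast procedures for the distance between two points, for the point and direction at a given position along their geodesic, and for the first boundary point hit by a ray.
\end{theorem}

These structures are made of the funnels and hourglasses of a balanced decomposition of the triangulation. They never use the fact that distant triangles are disjoint in the plane, so they apply to $Q$; see also~\cite{HSn}. A point of $Q$ is always given together with a cell that contains it.

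\begin{theorem}[\cite{HW}]
\label{net}
In a set system of bounded VC-dimension on $m$ elements, a random sample of $k$ elements meets every set of size at least $c_0m(\log k)/k$ with probability at least $3/4$. The constant $c_0$ depends only on the dimension.
\end{theorem}

The next lemma is Megiddo's parametric search~\cite{Megiddo}, in a form that can be nested a constant number of times (compare~\cite{Toledo}).

\begin{lemma}
\label{param}
Let $Z$ be a subset of a bounded interval, depending on parameters $\xi$. Suppose that a fast procedure, given $\xi$ and $u$, either confirms that $u\in Z$, or reports that $u\notin Z$ and names a side of $u$ that contains all of $Z$. Then $Z$ is a possibly empty interval, and it can be computed by a fast procedure with parameters $\xi$.
\end{lemma}
\begin{proof}
A point outside $Z$ cannot lie between two points of $Z$, so $Z$ is an interval. Simulate the procedure for an unspecified $u$ in an open interval. The outcome of the next test changes at $O(1)$ values of $u$. Run the procedure at these values, and shrink the interval to a gap between them whose closure contains $\inf Z$, should $Z$ be nonempty. This decides the test. At the end, the answer is the same throughout the interval. Together with the answers at the two endpoints, it shows whether $Z$ is empty, and if not, which endpoint is $\inf Z$. The supremum is found in the same way. The number of steps is squared. Each endpoint comes from a single test, so it has constant complexity in $\xi$.
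\qed\end{proof}

\begin{lemma}
\label{minimize}
Let $C$ be $P_0$ or one of its edges. If $f(\xi,t)$ has a fast procedure and is continuous and convex in $t\in C$, then $\min_{t\in C}f(\xi,t)$ and a minimizer have a fast procedure with parameters $\xi$.
\end{lemma}
\begin{proof}
On a segment, apply Lemma~\ref{param} to the set of minimizers, comparing the value at $u$ with the values just before and after it. On a trapezoid, do this once for each coordinate; a partial minimum of a convex function is convex.

For $C=P_0$, we precompute the vertical decomposition of $P_0$, with axes chosen so that the vertices of $P$ have distinct abscissas. Each trapezoid then meets $O(1)$ others. Take the centroid trapezoid $\Delta$ of the dual tree, and minimize $f$ over $\Delta$ and over each trapezoid that meets it. If $\Delta$ gives the least value, it contains a local, hence global, minimizer. Otherwise we have a point $p$ whose value is below all values on $\Delta$. By convexity, the geodesic from $p$ to any global minimizer avoids $\Delta$. So we continue in the subtree containing $p$, and stop after $O(\log n)$ rounds.
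\qed\end{proof}

\section{Balls in the unfolded polygon}
\label{sec:balls}

We now develop two operations on chains of $\partial Q$: finding the vertex farthest from a point, and deciding whether a ball can contain two given chains without containing either of two others. Both are derived from a one-dimensional search among the balls through a fixed point.

\subsection{Balls through a boundary point}

Fix $x\in\partial Q$, and order $\partial Q\setminus\{x\}$ linearly along the boundary. For $z$ in this set, we call $[x,z]$ the {\em ray} $z$. Every point $s\neq x$ lies on a ray, which can be found by extending $[x,s]$ until it reaches the boundary. Let
$$
g_s(w)=d(s,w)-d(s,x).
$$
Thus $g_s(w)\leq 0$ means that $w$ is in the ball centered at $s$ and passing through $x$. By the triangle inequality, $g_s(w)$ does not increase as $s$ moves away from $x$ along a ray.

\begin{lemma}
\label{order}
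Let $s$ and $s'$ lie on the rays $z$ and $z'$, and let $w<w'$ be boundary points. If $g_s(w)<g_{s'}(w)$ and $g_s(w')>g_{s'}(w')$, then $z<z'$.
\end{lemma}
\begin{proof}
Let $\delta=g_s-g_{s'}$. By the triangle inequality, $\delta\leq\delta(w)<0$ on $[s,w]$, and $\delta\geq\delta(w')>0$ on $[s',w']$. For $p\in[x,s]$, we have
$$
\delta(p)=d(s',x)-d(s',p)-d(p,x)\leq 0,
$$
with equality only if $p\in[x,s']$. The symmetric statement holds on $[x,s']$. Let $o$ be the last common point of $[x,s]$ and $[x,s']$. Then $\delta=0$ on $[x,o]$, so $o\neq s,s'$. Moreover, $\delta<0$ on $(o,s]\cup[s,w]$, and $\delta>0$ on $(o,s']\cup[s',w']$.

We thus have three arcs from $o$ to $x$, $w$ and $w'$ that meet only at $o$. The geodesics from $o$ to $x$, $z$ and $z'$ also meet only at $o$, and they leave $o$ in the same three directions. For such a tripod in a disk, the cyclic order of the ends is that of the initial directions. (To cover the cases where $o$ is on the boundary or equals $x$, add a thin collar to $Q$ and extend each arc across it.) Hence $(x,z,z')$ and $(x,w,w')$ have the same cyclic order.
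\qed\end{proof}

Let $A$ and $Y\neq\{x\}$ be nonempty finite subsets of $\partial Q$, such that no point of $A$ lies strictly between two points of $Y$. Each $u\in A$ comes with a {\em condition} on $s$, which is either $g_s(u)\leq 0$ or, for $u\neq x$, possibly $g_s(u)<0$. We call $s$ {\em good} if it satisfies all these conditions and $g_s(w)>0$ for some $w\in Y$.

\begin{prob}
\label{rays}
Given $x$, $A$ and $Y$, find the set $Z(x,A,Y)$ of rays that contain a good point.
\end{prob}

\begin{lemma}
\label{raysearch}
The set $Z(x,A,Y)$ is an interval. It can be computed in $\Ot(1)$ time, given fast procedures that find, for a point $s$, a violated condition if there is one, and a farthest point of $Y$.
\end{lemma}
\begin{proof}
Write $Z=Z(x,A,Y)$. We give the procedure required by Lemma~\ref{param}. For a ray $z$, there are three cases.
\begin{enumerate}
\item The point $z$ violates the condition of some $u\in A$. Then so does the whole ray, and $z\notin Z$. Every $z^*\in Z$ satisfies this condition, so $g_{z^*}(u)<g_z(u)$. If $z$ were between $z^*$ and $u$, then $[z,x]$ would meet $[z^*,u]$, and (\ref{swap}) would give $g_z(u)\leq g_{z^*}(u)$. Hence $Z$ is on the same side of $z$ as $u$.

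\item The point $z$ is good. Then $z\in Z$.

\item Otherwise, $g_z\leq 0$ on $Y$. Using Lemma~\ref{param} along the ray, find the first point $s$ with $g_s\leq 0$ on $Y$; note that $s\neq x$. If the points just before $s$ satisfy all conditions, they are good, and $z\in Z$. If not, the condition of some $u\in A$ fails at all points before $s$, and $z\notin Z$. Consider then any good point $s^*$, on a ray $z^*$, with $g_{s^*}(w)>0$ for $w\in Y$. For $s'$ slightly before $s$, we have
$$
g_{s^*}(u)<g_{s'}(u)\quad\text{and}\quad g_{s^*}(w)>g_{s'}(w).
$$
By Lemma~\ref{order}, $z^*<z$ if $u<w$, and $z^*>z$ if $u>w$. Which of these holds depends only on the side of $Y$ on which $u$ lies. \qed
\end{enumerate}
\end{proof}

\subsection{Farthest points}

\begin{lemma}
\label{farthest}
A set $X$ of $m\leq O(n)$ points of $\partial Q$ can be preprocessed in $\Ot(m^{1+\epsilon})$ expected time so that there is a fast procedure returning a point of $X$ farthest from a given $s\in Q$.
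\end{lemma}
\begin{proof}
Give the points of $X$ distinct priorities, and let $k$ be a large constant. Sets of constant size are searched exhaustively. Otherwise, take a random sample $R\subset X$ of size $k$. For $x\in R$ and $w\in X\setminus R$, compute the interval $Z_{x,w}=Z(x,R,\{w\})$, where the condition of $u\in R$ is strict exactly when $u$ has higher priority than $x$. So a point $s$ is good when $x$ is the farthest sample point from $s$, with ties broken by priority, and $w$ is strictly farther.

We first bound the overlap of these intervals. By Lemma~\ref{abab}, the complements of balls have VC-dimension at most three on $X$. Fix $x$ and $z$, and choose a good point on the ray $z$ for each $w$ with $z\in Z_{x,w}$. The one nearest to $x$ is the center of a ball that contains $R$ and none of these $w$. By Theorem~\ref{net}, with probability at least $3/4$ there are at most $D=\lceil c_0m(\log k)/k\rceil$ such points $w$, for all $x$ and $z$.

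Next we count the nonempty intervals. Fix a set $R'$ of $k+1$ points of $X$. Call $(w,x)\in R'\times R'$ a {\em link} if $Z_{x,w}$ is nonempty for the sample $R'\setminus\{w\}$. Suppose that two links $(w,x)$ and $(w',x')$ on four distinct points alternate. Let $s,s'$ be good points for them, and put $y=d(s,x)$ and $y'=d(s',x')$. Lemma~\ref{abab} gives $p\in\{w,x\}$ and $p'\in\{w',x'\}$ with
$$
y+y'\leq d(s,p)+d(s',p')\leq d(s,p')+d(s',p)\leq y+y'.
$$
Equality forces $p=x$, $p'=x'$, $d(s,x')=y$ and $d(s',x)=y'$. This is impossible, since one of $x,x'$ has higher priority than the other. The links therefore form an outerplanar graph, and there are fewer than $4(k+1)$ of them, counted as ordered pairs. Taking $R'$ at random and $w$ at random in $R'$, we see that the expected number of nonempty intervals is less than $4m$. With probability at least $3/4$, it is at most $16m$.

We resample until both bounds hold. For each $x\in R$, sort the endpoints of its nonempty intervals and select every $D$-th one. The selected points and the open gaps between them are the {\em cells} of $x$. There are $O(k+m/D)=O(k)$ cells in all, and each meets at most $2D$ intervals. For each cell, we recurse on the points $w$ whose intervals meet it. The expected time satisfies
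$$
T(m)\leq O(k)\,T(2D)+\Ot(m),
$$
which gives $\Ot(m^{1+\epsilon})$ when $k$ is large enough.

To answer a query $s$, find its farthest sample point $x$, with ties broken by priority, and a ray $z$ through $s$. Every $w$ that is strictly farther than $x$ has $z\in Z_{x,w}$. So it suffices to recurse in the cell containing $z$ and compare the answer with $x$. The depth of the recursion is $O(\log m)$.
\qed\end{proof}

\subsection{Testing four chains}

\begin{lemma}
\label{test}
Let $X_1,X_2,X_3,X_4$ be edge-disjoint chains of $\partial Q$ in this cyclic order, each with between $1$ and $m$ edges, whose vertex sets have been preprocessed by Lemma~\ref{farthest}. In $\Ot(m)$ time, we can decide whether some ball contains $X_1$ and $X_3$ but contains neither $X_2$ nor $X_4$. If so, no ball contains $X_2$ and $X_4$ while containing neither $X_1$ nor $X_3$.
\end{lemma}
\begin{proof}
Let $A$ be the vertex set of $X_1\cup X_3$, with non-strict conditions, and let $Y_2,Y_4$ be the vertex sets of $X_2,X_4$. We claim that the ball exists if and only if $Z(x,A,Y_2)$ meets $Z(x,A,Y_4)$ for some $x\in A$. If the ball exists, shrink it until it passes through a point $x\in A$; its center is good for both sets. Conversely, if one ray contains a good point for each set, then the one nearer to $x$ is good for both. We apply Lemma~\ref{raysearch} to each of the $O(m)$ choices of $x$. The last statement follows from Lemma~\ref{abab}, applied to one uncovered point of each chain.
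\qed\end{proof}

\section{Minimum radius location}
\label{sec:center}

Let $r$ be a large constant, to be fixed at the end, and let $L=\lceil\log_r n\rceil$. For $0\leq\ell\leq L$, cut each wall into consecutive runs of $r^{L-\ell}$ edges, the last of which may be shorter. These runs are the {\em blocks} of level $\ell$. A block above level $L$ has at most $r$ children, and the blocks of level $L$ are single edges. We apply Lemma~\ref{farthest} to the vertices of $\gamma J$, for every block $J$ and route $\gamma$. This takes $\Ot(n^{1+\epsilon})$ expected time in total.

A {\em plan} of level $\ell$ consists of at most $K$ {\em open} blocks of level $\ell$, and $O(\log n)$ pairs $(J,\gamma)$ that assign a route to a block. The open and assigned blocks together partition the wall edges. A ball {\em fits} the plan if it contains $\gamma J$ for every pair $(J,\gamma)$.

For the analysis, we fix a geodesic center $s^*\in P_0$, and let $B^*$ be the ball of radius $\rho$ around it.

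\subsection{Location for a given plan}

We begin with the case in which the routes are prescribed for all but a constant number of edges.

\begin{prob}
\label{planned}
Given a plan of level $L$, find $s\in P_0$ and $y\geq\ecc(s)$, such that $y=\rho$ whenever $B^*$ fits the plan.
\end{prob}

A plan says nothing about the interior of $P_0$, or about the doors and open edges. We call the last two kinds of edges {\em free}. The missing information has constant size, so we can try all possibilities. A {\em completion} of the plan consists of:
\begin{itemize}
\item for each free edge, a nonempty sequence of distinct routes;
\item a simplicial complex $N$ of dimension at most two, whose vertices are routes, with $H_1(N;\mathbb Z_2)=0$.
\end{itemize}
Reading the routes of the assigned blocks and of the free edges around $\partial P_0$ gives a cyclic sequence. We require this sequence to be a closed walk in $N$, where a step may stay at the same vertex. A plan has $O(1)$ completions, and at least one.

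For a convex set $C\subseteq P_0$ and a set $I$ of routes, let
$$
\varphi_{C,I}(s)=\min_{t\in C}\ \max_{\gamma\in I}\ d(s,\gamma t).
$$
The {\em cost} $\Phi(s)$ of a completion is the maximum of the following terms:
\begin{enumerate}
\item $\max_{t\in J}d(s,\gamma t)$, for each assigned pair $(J,\gamma)$;
\item $d(s,\gamma_1u)$, $d(s,\gamma_jv)$ and $\varphi_{uv,\{\gamma_i,\gamma_{i+1}\}}(s)$ for $1\leq i<j$, for each free edge $uv$ with sequence $\gamma_1,\ldots,\gamma_j$;
\item $\varphi_{P_0,I}(s)$, for each simplex $I$ of $N$.
\end{enumerate}

\begin{lemma}
\label{sound}
Every completion satisfies $\Phi(s)\geq\ecc(s)$ for all $s\in P_0$. If $B^*$ fits the plan, some completion satisfies $\Phi(s^*)\leq\rho$.
\end{lemma}
\begin{proof}
For a ball with center $s\in P_0$ and radius $y$, consider the closed convex sets
$$
A_\gamma=\{t\in P_0: d(s,\gamma t)\leq y\},
$$
and let $U$ be their union. By Lemma~\ref{lift}, $\ecc(s)\leq y$ if and only if $U=P_0$.

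Take $y=\Phi(s)$. The first two kinds of terms give a closed curve $c$ that follows $\partial P_0$, except that it may move back and forth inside a free edge. This curve is a concatenation of paths, one in $A_\gamma$ for each entry $\gamma$ of the closed walk. The third kind gives a point $t_I\in\bigcap_{\gamma\in I}A_\gamma$ for each simplex $I$ of $N$.

Map each vertex $\gamma$ of $N$ to $t_{\{\gamma\}}$, and each edge $\{\gamma,\gamma'\}$ to the path made of the geodesics from $t_{\{\gamma\}}$ to $t_{\{\gamma,\gamma'\}}$ and on to $t_{\{\gamma'\}}$. We make two observations.
\begin{itemize}
\item The image of the boundary of a triangle $I$ is null-homologous in $U$. Indeed, the geodesics from $t_I$ to the points chosen for its three edges split it into three loops, each in a single contractible set $A_\gamma$.
\item The curve $c$ is homologous in $U$ to the image of the walk. Indeed, wherever $c$ passes from a path in $A_\gamma$ to a path in $A_{\gamma'}$, we can join that point to $t_{\{\gamma,\gamma'\}}$ inside the convex set $A_\gamma\cap A_{\gamma'}$. This again splits the difference into loops that each lie in a single set.
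\end{itemize}
Since $H_1(N;\mathbb Z_2)=0$, it follows that $c$ is null-homologous modulo $2$ in $U$. But $c$ winds once around every interior point of the disk $P_0$. So $U$ contains all interior points, and $U=P_0$ because $U$ is closed.

For the second claim, take the sets $A_\gamma$ of $B^*$, which cover $P_0$. Let $N$ be the $2$-skeleton of their nerve. The nerve theorem~\cite{Bjorner} states that a complex covered by finitely many subcomplexes, whose nonempty intersections are all contractible, is homotopy equivalent to the nerve of the cover. It applies because the sets $A_\gamma$ are convex and semialgebraic, and can thus be triangulated simultaneously. Hence $H_1(N;\mathbb Z_2)=0$.

Each free edge is covered by its closed subsegments in the sets $A_\gamma$. We give it the routes of a shortest chain of intersecting subsegments from its first endpoint to its last. Consecutive routes around $\partial P_0$ now have sets with a common point, so they form a walk in $N$. All terms of $\Phi(s^*)$ are at most $\rho$.
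\qed\end{proof}

\begin{lemma}
\label{solve}
Problem~\ref{planned} can be solved in $\Ot(1)$ time.
\end{lemma}
\begin{proof}
By Fact~\ref{convex}, each of the $O(\log n)$ terms of $\Phi$ is convex in $s$. For $\varphi_{C,I}$, this is because it is a partial minimum of a jointly convex function. Each term has a fast procedure, by Theorem~\ref{gh} and Lemmas~\ref{minimize} and~\ref{farthest}. So Lemma~\ref{minimize} finds the minimum of $\Phi$ over $P_0$. We return the best minimum over all completions, and Lemma~\ref{sound} shows that it is as required.
\qed\end{proof}

\subsection{Listing the plans}

It remains to find a short list of plans of level $L$ such that $B^*$ fits one of them. We refine plans one level at a time, by two kinds of steps. In both, the existing assignments are kept.

In a {\em general step}, each child of each open block is either declared open or assigned a route, with at most $K$ children open in all. The number of ways to do this is a constant, depending on $r$.

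In a {\em simple step}, we choose two routes $\lambda,\mu$ for each open block $J$, so that the triples $(J,\lambda,\mu)$ are pairwise noncrossing. We then choose one child $v$ of each $J$ to be open. The children before $v$ are assigned $\lambda$, and those after $v$ are assigned $\mu$. A ball {\em realizes} the choice of $v$ if it contains these assigned children, but contains neither $\lambda v$ nor $\mu v$. A ball realizes the step if it realizes the choices in all open blocks.

There can be $r^K$ ways to choose the children. The next lemma is the reason why the algorithm is almost linear.

\begin{lemma}
\label{prune}
There is a constant $c$, depending on $h$ but not on $r$, with the following property. Given a plan of level $\ell<L$, we can find in $\Ot(r^{L-\ell})$ time a list of at most $cr$ simple steps that includes every simple step realized by a ball.
\end{lemma}
\begin{proof}
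Fix the routes, in one of at most $|\Gamma|^{2K}$ ways, and consider two open blocks with triples $(J,\lambda,\mu)$ and $(J',\lambda',\mu')$. Take children $v_1<v_2$ of $J$ and $v_1'<v_2'$ of $J'$, and look at the four chains
$$
\lambda v_1,\quad \mu v_2,\quad \lambda'v_1',\quad \mu'v_2' .
$$
The triples are noncrossing, so the first two chains are consecutive in the cyclic order of the four. This also holds if $\lambda=\mu$ or $\lambda'=\mu'$, since two of the chains then lie in one lifted block. Hence $\lambda v_1$ is opposite to either $\lambda'v_1'$ or $\mu'v_2'$, and which one depends only on the triples. We assume that it is $\lambda'v_1'$. In the other case, reverse the order of the children of $J'$ and exchange $\lambda'$ with $\mu'$.

A ball realizing both $v_2$ and $v_2'$ contains the opposite chains $\lambda v_1$ and $\lambda'v_1'$, and neither of the other two. A ball realizing both $v_1$ and $v_1'$ does the reverse. We apply Lemma~\ref{test} to the first pattern. If a ball with this pattern exists, we discard the pair $(v_1,v_1')$. If not, we discard $(v_2,v_2')$. In both cases, no ball realizes the discarded pair. Doing this for all choices of four children, and all pairs of open blocks, takes $O(1)$ tests.

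Among the remaining pairs for $J$ and $J'$, none is smaller than another in both coordinates. They can thus be listed with the first coordinate nondecreasing and the second nonincreasing. In this order, each pair contains a child that occurs in no earlier pair, so the pairs form a forest on the children.

Consider the union of these forests over all pairs of open blocks. It has at most $Kr$ vertices, and it is a union of fewer than $K^2/2$ forests. Every nonempty subgraph therefore has a vertex of degree less than $K^2$. Removing such vertices one by one shows that the graph has at most $2^{K^2}Kr$ nonempty cliques. The children chosen in a realized step form a clique, with one vertex in each open block. We list the steps given by these cliques, or the trivial step if no block is open.
\qed\end{proof}

Call a block $J$ {\em hard} if $B^*$ contains $\gamma J$ for no route $\gamma$. The parent of a hard block is hard.

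\begin{lemma}
\label{path}
There is a sequence of plans of levels $0,1,\ldots,L$, all of which $B^*$ fits, in which each plan is obtained from the previous one by a general step or by a simple step that $B^*$ realizes. At most $2K$ of the steps are general.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{tree} to $s^*$, and call a wall edge {\em irregular} if its endpoints have different routes. In a chain without irregular edges, all vertices have the same route $\gamma$, and $B^*$ contains the image of the chain under $\gamma$ by Fact~\ref{convex}. So every hard block contains an irregular edge, and each level has at most $K$ hard blocks. In our plans, the open blocks are exactly the hard ones. At level $0$, each wall that is not hard is assigned a route whose image lies in $B^*$.

Suppose that, for every open block $J$, all irregular edges of $J$ lie in a single child $v$, and that $v$ is hard. Let $\lambda$ be the route of the first vertex of $J$. Let $\mu$ be the route of the first vertex of the child following $v$, or $\mu=\lambda$ if there is no such child. By Lemma~\ref{tree}, the triples $(J,\lambda,\mu)$ are pairwise noncrossing. The ball $B^*$ contains the children before $v$ by the route $\lambda$, and those after $v$ by the route $\mu$. Since $v$ is hard, this is a simple step realized by $B^*$.

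In every other case, we take a general step that opens the hard children and gives each other child a route whose image lies in $B^*$. To count these steps, associate with each hard block the set of its irregular edges. Over all levels, these sets form a laminar family of nonempty subsets of a set of size at most $K$, so at most $2K$ of them are distinct. At a general step, the set of some open block is either split among several children or contained in a child that is not hard. That set does not occur at any later level.
\qed\end{proof}

\subsection{An algorithm for the geodesic center}

\begin{theorem}
\label{main}
For every fixed $h$ and $\epsilon>0$, Problem~\ref{center} can be solved exactly in $O(n^{1+\epsilon})$ expected time.
\end{theorem}
\begin{proof}
Start from all $O(1)$ plans of level $0$. Extend each plan by the simple steps listed in Lemma~\ref{prune}, and also by all general steps if it has used fewer than $2K$ of them so far. Solve Problem~\ref{planned} for every resulting plan of level $L$, and return the pair $(s,y)$ with the smallest $y$.

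Every pair found satisfies $y\geq\ecc(s)\geq\rho$. By Lemmas~\ref{prune} and~\ref{path}, $B^*$ fits one of the plans of level $L$, and this plan gives $y=\rho$. So the point returned is a geodesic center.

A plan of level $\ell$ is determined by the initial plan, the levels of its at most $2K$ general steps, a choice among $O(1)$ possibilities for each of those, and a choice among at most $cr$ for each simple step. There are thus $\Ot((cr)^\ell)$ plans of level $\ell$. By Lemmas~\ref{solve} and~\ref{prune}, processing all plans takes time
$$
\sum_{\ell=0}^{L}\Ot\left((cr)^\ell\, r^{L-\ell}\right)=\Ot\left(c^Lr^L\right)=\Ot\left(n^{1+\log_r c}\right).
$$
Since $c$ does not depend on $r$, we can choose $r$ so that $\log_r c\leq\epsilon/2$. Using $\epsilon/2$ in Lemma~\ref{farthest} as well, the total expected time is $O(n^{1+\epsilon})$.
\qed\end{proof}

\begin{remark}
Randomization is used only to build the structures of Lemma~\ref{farthest}. It affects the running time, and the output is always correct.
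\end{remark}

\begin{remark}
The exponent of $n$ does not depend on $h$, but the hidden constant grows very rapidly with $h$. We claim no improvement when the number of holes is comparable to $n$. We do not know whether the dependence on $h$ can be made polynomial while the dependence on $n$ stays almost linear, or whether the factor $n^\epsilon$ can be removed.
\end{remark}

\end{document}
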